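\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}

\begin{center}
{\Large\textbf{Torsion, curvature and nonlocal Hamiltonian\\
operators of hydrodynamic type with flat metrics}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\section{Introduction}

This paper gives a short self-contained proof of Mokhov's description of the nonlocal Hamiltonian operators of hydrodynamic type with flat metrics \cite[Theorems 4.1 and 4.2]{M}. We write the whole operator, including its nonlocal part, as one covariant derivative. One integration by parts then expresses the Jacobi identity through the torsion and the curvature of the connection. Two substitutions of a bump function show that both must vanish, and in flat coordinates this is Mokhov's system. No criterion for the Hamiltonian property, local or nonlocal, is assumed.

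The operators in question are
\begin{equation}\label{P}
P^{ij}=g^{ij}(u)\,\pa_x+b^{ij}_k(u)\,u^k_x
+\mu^{mn}(w_m)^i_k(u)\,u^k_x\;\pa_x^{-1}\circ (w_n)^j_s(u)\,u^s_x .
\end{equation}
Repeated indices are summed, and $1\le m,n\le L$. The coefficients are smooth on a connected open set $U\subset\R^N$, $\det(g^{ij})\ne0$, and the matrix $\mu^{mn}$ is constant, symmetric and nondegenerate. The tensors $w_n$ are called \emph{affinors}. Their linear independence always means independence over the constants.

As in \cite{MN}, we put $\pa_x^{-1}=\frac12\int_{-\infty}^x-\frac12\int_x^{\infty}$ and work on based loops. A \emph{loop} is a smooth map $u:\R\to U$ equal to a fixed point $u_*$ for large $|x|$. \emph{Functionals} are local functionals $I=\int f(x,u,u_x,\dots)\,dx$ whose variational derivative has compact support on each loop. Let $\pa_Z$ be the derivative at $s=0$ along $u+sZ$, where $Z(x)$ has compact support. The bracket defined by $P$ is
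\[
\{I,J\}=\int\frac{\delta I}{\delta u^i}\,X_J^i\,dx=\pa_{X_J}I,
\qquad X_J^i=P^{ij}\frac{\delta J}{\delta u^j}.
\]
We call $P$ \emph{Hamiltonian} if the bracket is skew-symmetric and the sum over cyclic permutations
\[
\Jac(I,J,K)=\sum_{\rm cyc}\{\{I,J\},K\}=\sum_{\rm cyc}\pa_{X_K}\{I,J\}
\]
vanishes for all $I,J,K$. The proof of necessity uses only the linear functionals $\int f_i(x)u^i\,dx$ with $f_i\in C_c^\infty(\R)$. Thus the results are the same if the Jacobi identity is understood as an identity of distributions.

The local case is due to Dubrovin and Novikov (see \cite{DN}). Ferapontov \cite{F1} showed that the Hamiltonian property of \eqref{P} amounts to the Gauss, Codazzi and Ricci equations of a submanifold with flat normal bundle. The proof in \cite{M} quotes this criterion and applies the Poincar\'e lemma twice, so its difficulty lies in the criterion. Casati, Lorenzoni and Vitolo \cite{CLV} derive the criterion for $L=1$ by reducing the Jacobi expression to a normal form. The shortest derivation known to us, also written for $L=1$, is that of Lorenzoni and Vitolo \cite{LV}. They expand the Schouten bracket in odd variables into six families of coefficients, isolate four of them by variational differentiation, and check that the other two then vanish. Ferapontov's Dirac reduction \cite{F2} explains sufficiency geometrically, but it starts from an embedded submanifold and does not give necessity. The proof below covers both directions and all $L$, with no expansion into coefficients, no normal form and no embedding.

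Several ingredients are known. Our connection is the Gauss--Weingarten connection of classical submanifold theory, as the geometry of \cite{F1,F2} suggests. The nonlocal variables $\alpha_n$ in \eqref{lift} are used in \cite{CLV,LV}, and testing on linear functionals goes back to \cite{DN}. The splitting of the curvature in Section~\ref{flat} is familiar from the theory of curved flats \cite{FP}, and the final use of the Poincar\'e lemma is Mokhov's. The simplification consists of the identity \eqref{jac} and the proof of Lemma~\ref{crit}, which we have not found in the literature.

\section{Connection defined by the operator}

The nonlocal part of $P$ is skew-adjoint, so
\[
(P+P^*)^{ij}=(g^{ij}-g^{ji})\,\pa_x+(b^{ij}_k+b^{ji}_k-\pa_kg^{ji})\,u^k_x,
\qquad \pa_k=\pa/\pa u^k .
\]
Define a connection $\nabla_kv^j=\pa_kv^j+\Gamma^j_{sk}v^s$ by $b^{ij}_k=-g^{is}\Gamma^j_{sk}$. The formula shows that the bracket is skew-symmetric if and only if
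\begin{equation}\label{skew}
g^{ij}=g^{ji},\qquad \nabla g=0 .
\end{equation}
We assume \eqref{skew} in this section and the next. Then the local part of $P$ sends the covector $g_{jk}v^k$ to the vector $\nabla_xv$.

Consider the bundle $E=TU\oplus\R^L$, and identify a tangent vector $v$ with $(v,0)$. Give $E$ the nondegenerate scalar product and the connection
\begin{align}
\la(v,\alpha),(v',\alpha')\ra&=g(v,v')+\mu^{mn}\alpha_m\alpha'_n,\nonumber\\
D_X(v,\alpha)&=\bigl(\nabla_Xv+\mu^{mn}\alpha_n\,w_mX,\ \ d\alpha_n(X)-g(w_nX,v)\bigr).\label{D}
\end{align}
The two terms containing the affinors form a skew-symmetric endomorphism of $E$, so $D$ preserves the scalar product. The torsion $T$ and the curvature $R$ of $D$ are the tensors such that
\begin{equation}\label{TR}
D_su_t-D_tu_s=T(u_s,u_t),\qquad D_sD_t-D_tD_s=R(u_s,u_t)
\end{equation}
along every smooth map $u(s,t)$ into $U$. If $T^\nabla$ is the torsion of $\nabla$, then
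\begin{equation}\label{T}
T(X,Y)=\bigl(T^\nabla(X,Y),\ \ g(w_nY,X)-g(w_nX,Y)\bigr).
\end{equation}

The \emph{lift} of a functional $I$ is the following section of $E$ along a loop:
\begin{equation}\label{lift}
a_I=(v,\alpha),\qquad v^i=g^{ij}\frac{\delta I}{\delta u^j},\qquad
\alpha_n=\pa_x^{-1}g(w_nu_x,v).
\end{equation}
By \eqref{D}, the first component of $D_xa_I$ is $X_I$ and the second is zero. Hence
\begin{equation}\label{basic}
X_I=D_xa_I,\qquad \pa_ZI=\int\la a_I,Z\ra\,dx,\qquad
\{I,J\}=\int\la a_I,D_xa_J\ra\,dx .
\end{equation}

\section{Jacobi identity, torsion and curvature}

\begin{lem}
For all functionals $I,J,K$,
\begin{equation}\label{jac}
\Jac(I,J,K)=\sum_{\rm cyc}\int\bigl\la a_I,\ T(X_J,X_K)+R(X_K,u_x)\,a_J\bigr\ra\,dx .
\end{equation}
\end{lem}

\emph{Proof.} Write $D_Z$ for the covariant derivative at $s=0$ along $u+sZ$. Differentiate the last formula in \eqref{basic}, use $D_ZD_x=D_xD_Z+R(Z,u_x)$, and integrate by parts:
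\begin{equation}\label{var}
\pa_Z\{I,J\}=\int\Bigl(\la D_Za_I,X_J\ra-\la D_Za_J,X_I\ra+\la a_I,R(Z,u_x)a_J\ra\Bigr)dx .
\end{equation}
There is no boundary term. Indeed, by the choice of $\pa_x^{-1}$, each of $a_I$ and $D_Za_J$ takes opposite values at $x=\pm\infty$, so their scalar product takes equal values.

Next, equate the two mixed derivatives of $I[u+sY+tZ]$. By \eqref{basic} and \eqref{TR}, this gives
\begin{equation}\label{sym}
\int\bigl(\la D_Za_I,Y\ra-\la D_Ya_I,Z\ra\bigr)dx=\int\la a_I,T(Y,Z)\ra\,dx .
\end{equation}
Put $Z=X_K$ in \eqref{var} and sum cyclically. The two terms in which $a_I$ is differentiated form the left side of \eqref{sym} with $Y=X_J$, $Z=X_K$, and likewise for $a_J$ and $a_K$. This proves \eqref{jac}. \hfill$\square$

\begin{lem}\label{crit}
If $T=0$ and $R=0$, then $P$ is Hamiltonian. The converse holds when the affinors are linearly independent.
\end{lem}

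\emph{Proof.} The first statement is immediate from \eqref{jac}. For the converse, fix $p\in U$ and put $\Delta=[0,1]$.

\emph{Test functionals.} By independence, there are finitely many tangent vectors to $U$ such that no nontrivial constant combination of the $w_n$ annihilates them all. Take a loop $u$ that equals $p$ on $\Delta$ and has these vectors among its velocities. The vector functions $w_nu_x$ are then linearly independent on $\R\setminus\Delta$.

If the functions $f_i\in C_c^\infty(\R)$ are constant on $\Delta$, the lift of $\int f_iu^i\,dx$ along $u$ is constant on $\Delta$, with components
\[
v^i=g^{ij}(p)f_j(0),\qquad
\alpha_n=-\frac12\int_{\R\setminus\Delta}\operatorname{sgn}(x)\,f_j\,(w_nu_x)^j\,dx .
\]
We can prescribe $v$ by choosing $f$ on $\Delta$. By independence, we can then prescribe $\alpha$ by changing $f$ outside $\Delta$. So for every $e\in E_p$ there is a linear functional $I_e$ such that, along $u$,
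\[
a_{I_e}=e,\qquad X_{I_e}=0\qquad\text{on }\Delta .
\]
Choose also $\varphi\in C_c^\infty(0,1)$ with $\int\varphi_x^2\,dx=1$, and for $\xi\in T_pU$ put $K_\xi=\int\varphi\,g_{ij}(p)\,\xi^iu^j\,dx$. Along $u$,
\[
a_{K_\xi}=\varphi\,\xi,\qquad X_{K_\xi}=\varphi_x\,\xi\qquad\text{on }\R .
\]

\emph{Torsion.} Apply \eqref{jac} to $I_e,K_\xi,K_\zeta$ at the loop $u$. Only $\Delta$ contributes, and there $u_x=X_{I_e}=0$. One term remains:
\[
0=\int\varphi_x^2\,\la e,T(\xi,\zeta)\ra\,dx=\la e,T(\xi,\zeta)\ra .
\]
Since $p,e,\xi,\zeta$ are arbitrary, $T=0$ on $U$.

\emph{Curvature.} Apply \eqref{jac} to $(I,J,K)=(I_e,I_{e'},K_\xi)$ at the loop $u+t\varphi\zeta$, with $t$ small. For $K$, the argument of $\pa_x^{-1}$ in \eqref{lift} has the form $G_n(t,\varphi)\varphi_x$, so $\alpha_n=\int_0^{\varphi(x)}G_n(t,r)\,dr$. Thus $a_K$ and $X_K$ still vanish outside $\Delta$, and again only $\Delta$ contributes. There the velocity of the loop is $t\varphi_x\zeta$, so
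\[
0=t\sum_{\rm cyc}\int_\Delta\varphi_x\,\la a_I,R(X_K,\zeta)\,a_J\ra\,dx .
\]
Divide by $t$ and let $t\to0$. At $t=0$ we have $X_I=X_J=0$ on $\Delta$, and the remaining term is $\la e,R(\xi,\zeta)e'\ra$. Hence $R=0$. \hfill$\square$

\section{Description of the operators with flat metrics}\label{flat}

In the two theorems below, the affinors are assumed linearly independent in the ``only if'' direction. Remark~\ref{dep} shows that this convention is needed and that it excludes no operator. We write $\psi_{n,ij}=\pa_i\pa_j\psi_n$.

\begin{teo}[Mokhov]\label{t1}
Let $g^{ij}=\eta^{ij}$ be constant and symmetric, and let $b^{ij}_k=0$. Then \eqref{P} is Hamiltonian if and only if locally $(w_n)^i_j=\eta^{is}\psi_{n,sj}$ for functions $\psi_1,\dots,\psi_L$ satisfying
\begin{align}
\eta^{rs}\,\psi_{m,kr}\,\psi_{n,sl}&=\eta^{rs}\,\psi_{n,kr}\,\psi_{m,sl},\label{ricci}\\
\mu^{mn}\,\psi_{m,ik}\,\psi_{n,lj}&=\mu^{mn}\,\psi_{m,il}\,\psi_{n,kj}.\label{gauss}
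\end{align}
\end{teo}

\emph{Proof.} Condition \eqref{skew} holds, so by Lemma~\ref{crit} it remains to write out the equations $T=0$ and $R=0$. Put $h_{nik}=\eta_{is}(w_n)^s_k$. By \eqref{T}, $T=0$ means $h_{nik}=h_{nki}$. By \eqref{D},
\[
D_k=\pa_k+A_k,\qquad A_k(v,\alpha)=(\mu^{mn}\alpha_n\,w_m\pa_k,\ -h_{nik}v^i),
\]
and therefore
\[
R(\pa_k,\pa_l)=(\pa_kA_l-\pa_lA_k)+[A_k,A_l].
\]
The first term interchanges the summands $TU$ and $\R^L$, and the second preserves them. So $R=0$ if and only if both terms vanish.

The first term vanishes exactly when the forms $h_{nik}\,du^k$ are closed, that is, locally equal to $d\theta_{ni}$. The symmetry of $h_{nik}$ then says that the forms $\theta_{ni}\,du^i$ are closed, that is, locally equal to $d\psi_n$. Together these two conditions are equivalent to $h_{nik}=\psi_{n,ik}$.

Since each $A_k$ is skew-symmetric, the second term vanishes exactly when $\la A_ke,A_le'\ra$ is symmetric in $k,l$ for all $e,e'$ in the same summand. Let $\varepsilon_n\in\R^L$ be the $n$-th column of the inverse of $(\mu^{mn})$, so that $A_k\varepsilon_n=w_n\pa_k$. Then
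\[
\la A_k\varepsilon_m,A_l\varepsilon_n\ra=\eta^{rs}\psi_{m,kr}\psi_{n,sl},\qquad
\la A_k\pa_i,A_l\pa_j\ra=\mu^{mn}\psi_{m,ik}\psi_{n,lj}.
\]
The symmetry of these expressions in $k,l$ is \eqref{ricci} and \eqref{gauss}. \hfill$\square$

\begin{teo}[Mokhov]\label{t2}
Let $g$ be a flat metric in arbitrary coordinates. Then \eqref{P} is Hamiltonian if and only if $b^{ij}_k=-g^{is}\Gamma^j_{sk}$ for the Levi-Civita connection of $g$ and locally $(w_n)^i_j=\nabla^i\nabla_j\psi_n$, where
\begin{align}
\nabla^s\nabla_k\psi_m\,\nabla_s\nabla_l\psi_n&=\nabla^s\nabla_k\psi_n\,\nabla_s\nabla_l\psi_m,\label{ricci2}\\
\mu^{mn}\,\nabla_i\nabla_k\psi_m\,\nabla_l\nabla_j\psi_n&=\mu^{mn}\,\nabla_i\nabla_l\psi_m\,\nabla_k\nabla_j\psi_n.\label{gauss2}
\end{align}
\end{teo}

\emph{Proof.} We must again write out \eqref{skew}, $T=0$ and $R=0$. The conditions $\nabla g=0$ and $T^\nabla=0$ say that $\nabla$ is the Levi-Civita connection. Since $T$ and $R$ are tensors, the remaining conditions can be checked in local flat coordinates, where they have just been computed. \hfill$\square$

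\begin{rem}\label{dep}\rm
Linear independence is not mentioned in \cite{M}, but it is part of the definition in \cite{MN}, and it cannot simply be dropped. If $L=2$, $\mu=\operatorname{diag}(1,-1)$ and $w_1=w_2$, the nonlocal part cancels. The operator of Theorem~\ref{t1} is then Hamiltonian for every $w_1$, symmetric or not.

No operator is lost by the convention. The nonlocal part depends only on the symmetric tensor $\tau=\mu^{mn}w_m\otimes w_n$ over the real span of the affinors. Diagonalizing it gives $\tau=\sum_r\pm\,\widetilde w_r\otimes\widetilde w_r$ with independent $\widetilde w_r$, to which the theorems apply. If the $\widetilde w_r$ span the same space as the $w_n$, as they always do for definite $\mu$, the theorems hold for the original affinors too. Indeed, being Hessians and commuting \eqref{ricci2} are properties of the span, and \eqref{gauss2} depends only on $\tau$.
\end{rem}

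\section{Pencil of operators and structural flows}

Theorem 4.2 of \cite{M} also asserts that the operator generates a pencil and that its structural flows are integrable, in the sense of being bi-Hamiltonian. Let $M_{\lambda_1,\lambda_2}$ be $\lambda_1$ times the local part of \eqref{P} plus $\lambda_2$ times its nonlocal part.

\begin{cor}
Suppose the conditions of Theorem~\ref{t2} hold. Then $M_{\lambda_1,\lambda_2}$ is Hamiltonian for all constants $\lambda_1,\lambda_2$. The flows $u_{t_n}=w_nu_x$ commute, and locally they are Hamiltonian with respect to both of the compatible operators $M_{1,0}$ and $M_{1,1}=P$.
\end{cor}

\emph{Proof.} The conditions are unchanged when $\mu$ is multiplied by a nonzero constant. Hence $M_{\lambda_1,\lambda_2}$ is Hamiltonian for $\lambda_1\lambda_2\ne0$. Skew-symmetry and the Jacobi identity are polynomial in $\lambda_1,\lambda_2$, so they hold for all values.

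Now let $U$ be a ball in flat coordinates. The flows are $u^i_{t_n}=\eta^{ij}\pa_x(\pa_j\psi_n)$. Thus they are generated by $M_{1,0}$ and $\int\psi_n\,dx$, where we subtract an affine function to make $\psi_n$ and $d\psi_n$ vanish at $u_*$. They commute because $\pa_{t_m}u_{t_n}=\pa_x(w_nw_mu_x)$ is symmetric in $m,n$ by \eqref{ricci}.

Since $R=0$, there is a $D$-parallel section $\sigma=(v,\alpha)$ over $U$ with $\sigma(u_*)=-\varepsilon_n$. By \eqref{D}, $\nabla v$ is a combination of the affinors and so is symmetric. Therefore $v$ is the gradient of a function $f$, which we normalize by $f(u_*)=0$. Along any loop, $\sigma+\varepsilon_n$ vanishes for large $|x|$, and
\[
D_x(\sigma+\varepsilon_n)=D_x\varepsilon_n=(w_nu_x,0).
\]
The second component of this equation shows that $\sigma+\varepsilon_n$ is the lift of $H=\int f(u)\,dx$. The first then gives $X_H=w_nu_x$. \hfill$\square$

\medskip

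The existence of the second Hamiltonian $H$ is due to Maltsev and Novikov \cite{MN}, from whom it is quoted in \cite{M}. Finally, as Mokhov observed, the substitution $L=N$, $\mu=\eta$, $\psi_n=\pa_n\Phi$ turns each of \eqref{ricci} and \eqref{gauss} into the associativity equations for $\Phi$. So the argument above also proves that every solution of those equations yields a pencil of Hamiltonian operators.

\end{document}
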